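# Inverse magnetic catalysis at all field strengths from an exactly solvable Einstein-Maxwell-scalar gravity model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a closed-form family of magnetized, asymptotically AdS₅ backgrounds that exists at every temperature $T$ and magnetic field $B$. At $B=0$ it reduces to the confining Einstein-Maxwell-dilaton background used by Bohra, Dudal, Hajilou and Mahapatra. With two additional unsourced scalars, the whole family solves a single two-derivative action with positive kinetic terms, and the renormalized on-shell action obeys the first law exactly. For all $B$ we prove linear confinement, a reduced parallel and an enhanced perpendicular string tension, and a strictly decreasing deconfinement temperature. A nonlinear probe sector breaks chiral symmetry spontaneously at zero quark mass. Its vacuum condensate increases with $B$, while the restoration temperature is exactly $T_{chiral}(0)\,(1+B^2/B_\chi^2)^{-1/4}$.

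## 1. Introduction

Magnetic fields comparable to the QCD scale are expected in non-central heavy ion collisions and in the early universe. Lattice simulations show that such a field enhances the chiral condensate in the vacuum but lowers the transition temperature, an effect called inverse magnetic catalysis [1]. The field also weakens the string tension along its direction and strengthens it across. These trends persist up to $eB=9\ \text{GeV}^2$ [2,3].

Self-consistent holographic descriptions mostly follow one of two routes. The first fixes an action and integrates its equations numerically [4–6]. The V-QCD study [5] is especially complete, as it includes a back-reacted chiral field. It finds inverse catalysis for suitable couplings, with the trend reversing at large field in some cases. Related probe computations appear in [7].

The second route is potential reconstruction, which gives analytic backgrounds [8–11]. Our starting point is the Einstein-Maxwell-dilaton (EMD) model of Bohra, Dudal, Hajilou and Mahapatra [10], which combines linear confinement with inverse catalysis of both transitions. It has four limitations:

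- The dilaton is real only for $B\lesssim1.02$ GeV, and the chiral transition is found only for $B\lesssim0.8$ GeV.
- The gauge kinetic function diverges at the boundary, and $B$ is not the boundary magnetic field.
- The condensate is proportional to the quark mass, so there is no spontaneous breaking.
- The reconstructed couplings depend on $T$ and $B$, so different states solve different theories.

The last problem is generic to the method. A recent treatment fits a fixed potential that reproduces the reconstructed phase diagram approximately [12].

We remove all four limitations, at the price of two more neutral scalars. To our knowledge, this is the first confining, asymptotically AdS₅ model with a fixed action that is solved in closed form at arbitrary $T$ and $B$. This lets us prove inverse catalysis of both transitions for all $B$, without numerical integration.

Sect. 2 presents the background, its action, the deconfinement transition and the string tensions. Sect. 3 treats the chiral transition, and Sect. 4 discusses what remains open. The longer derivations are in the Appendices.

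## 2. The gravitational background

### 2.1 Magnetized Einstein-Maxwell-scalar gravity

We set $16\pi G_5=L=1$ and consider

$$S=\int d^5x\sqrt{-\det g}\,\Big[R-\frac{f(\varphi)}{4}F_{MN}F^{MN}-\frac12G_{ij}(\varphi)\,\partial_M\varphi^i\partial^M\varphi^j-V(\varphi)\Big].\tag{2.1}$$

We keep the zero-field form factor $A(z)=-az^2$ of [8–10] and use units $3a=1$. Define

$$Y=z^4e^{-4A}=z^4e^{4z^2/3},\qquad u=\int_0^z4Y^{3/4}dz=2\big[1+(z^2-1)e^{z^2}\big].$$

A prime will always mean $\partial_u$. The scalars depend only on $u$, and

$$ds^2=Y^{-1/2}\Big[Z^{-1/2}(-g\,dt^2+dy_1^2)+Z^{1/2}(dy_2^2+dy_3^2)+\frac{dz^2}{g}\Big],\qquad F=B\,dy_2\wedge dy_3.\tag{2.2}$$

We abbreviate

$$b=B^2/8,\qquad\alpha=\ln Y,\qquad\gamma=\ln Z,\qquad\eta=3\alpha-\gamma,\qquad K=G_{ij}\varphi^{i\prime}\varphi^{j\prime}.$$

In the $u$ coordinate, $\sqrt{-\det g}=1/(4Y^2)$ and $g^{uu}=16Y^2g$, so $\Box H=16Y^2(gH')'$ for a radial function $H$. The Ricci tensor is determined by $R^\mu{}_\mu=-\frac12\Box\ln|g_{\mu\mu}|$ for each boundary direction (no sum), and by $R^u{}_u-R^t{}_t=\frac14g^{uu}(3Y''/Y-Z''/Z)$. The Einstein equations

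$$R_{MN}=\tfrac12G_{ij}\partial_M\varphi^i\partial_N\varphi^j+\tfrac13Vg_{MN}+\tfrac12f\big(F_{MP}F_N{}^P-\tfrac16g_{MN}F^2\big)$$

are therefore equivalent to $g''=0$ together with

$$K=\frac{3Y''}{2Y}-\frac{Z''}{2Z},\qquad f=-\frac{2YZ}{b}(g\gamma')',\qquad V=4Y^2\big(g(3\alpha+\gamma)'\big)'.\tag{2.3}$$

The Maxwell equation holds identically. We take $g=1-mu$. For $m>0$ there is a horizon at $u=1/m$, where quantities carry a subscript $h$. The case $m=0$ is thermal AdS.

### 2.2 A new anisotropy factor

Fix a model constant $0<m_0\le1/50$; the upper bound is used only in estimates. With $M=m+m_0$ and $w=u/(1+m_0u)$, we choose

$$Z=1+bw+\frac{bw}{2}\,\ell,\qquad\ell=\ln\frac{1+bw}{(M+b)w}.\tag{2.4}$$

Outside the horizon $Mw\le1$, so $\ell\ge0$, with equality at the horizon. Differentiation gives

$$Z_w=b+\frac b2\Big(\ell-\frac1{1+bw}\Big)\ge\frac b2,\qquad Z_{ww}=-\frac{b}{2w(1+bw)^2},\qquad\partial_bZ\ge\frac w2.\tag{2.5}$$

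Since $w(u)$ is increasing and concave, so is $Z(u)$, and

$$1+bw\le Z\le Z_h=1+\frac bM.\tag{2.6}$$

Eq. (2.3) now gives $f>0$, with a regular limit at $b=0$. It also gives $K\ge K_0>0$, where

$$K_0\,du^2=\frac{3Y''}{2Y}du^2=\Big(12+\frac83z^2\Big)dz^2.$$

Hence **the dilaton $\Phi=\int_0^u\sqrt K\,du$ is real for every $B$**. For $m=0$ we have $V=4Y^2(3\alpha''+\gamma'')<0$, so Gubser's criterion [13] holds. Finally $f\to1$ at the boundary, so $B$ is the boundary magnetic field, up to the constant unit of charge.

### 2.3 One action for all temperatures and magnetic fields

In the usual reconstruction one would now express $V$ and $f$ through $\Phi$, and the result would depend on $m$ and $b$. We instead take three scalar fields with values in

$$\mathcal N=\{(u,m,b):\ u>0,\ m\ge0,\ b\ge0,\ mu\le1\}.$$

Each solution runs along one line of constant $(m,b)$. Then (2.3) defines $K$, $f$ and $V$ once and for all as functions on $\mathcal N$. Using scalars as coordinates is a known way to support a prescribed metric [14]. Here the additional coordinates label the state, and we must show both that their equations hold and that they introduce no new sources.

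Let $d$ be the exterior derivative on $\mathcal N$, and let $\Theta=G_{ui}\,d\varphi^i$. Along a line of constant $(m,b)$, the three scalar equations read

$$(4g\Theta)'=2g\,dK+\frac{dV}{4Y^2}+\frac{b\,df}{YZ},\tag{2.7}$$

where the prime acts on components. From (2.3),

$$\begin{aligned}2g\,dK&=g\,d\eta''+6g\alpha'd\alpha'-2g\gamma'd\gamma',\\ \frac{dV}{4Y^2}&=2\big(g(3\alpha+\gamma)'\big)'d\alpha+d\big(g(3\alpha+\gamma)'\big)',\\ \frac{b\,df}{YZ}&=-2(g\gamma')'\Big(d\alpha+d\gamma-\frac{db}b\Big)-2\,d(g\gamma')'.\end{aligned}$$

Because $g\,d\eta''=(g\,d\eta'+m\,d\eta)'$, the sum is a total $u$-derivative. Thus (2.7) is solved by

$$\Theta=\frac32\alpha'd\alpha-\frac12\gamma'd\gamma+\frac{\gamma'}{2b}\,db+\frac12d\eta'+\frac{\eta'\,dg+m\,d(\eta-\eta_h)}{4g},\tag{2.8}$$

where $\eta_h(m,b)$ is the horizon value of $\eta$.

The numerator of the last term has no $du$ component, and the other terms give $\Theta_u=K$, as required. That numerator also has zero pull-back to the surface $g=0$. Since $\partial_u$ is transverse to this surface, all its components vanish there. So $\Theta$ is regular at the horizon.

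To complete the kinetic matrix, let $n(m)=(u\alpha')_h$. Convexity of $Y(u)$ gives $n>1$. Explicitly,

$$3n-4=\frac{2p(z_h^2)}{z_h^4},\qquad p(x)=x-3+(3+2x)e^{-x}.\tag{2.9}$$

Define

$$\mathcal F_0(m)=\int_0^m(3n-4)\,dm,\qquad Q=\mathcal F_0+m+b-m_0\ln Z_h,$$

$$r^2=1+3Q-2b,\qquad\vartheta=\arctan b.$$

We have $r^2>0$, because $\mathcal F_0+m\ge0$ and $3m_0\ln Z_h\le b+2m_0$. Also $\partial_mr^2\ge9(n-1)>0$. The one-forms $\Theta$, $dr$ and $d\vartheta$ are therefore independent, and

$$G=\frac{\Theta^2}{K}+z^4\big(dr^2+r^2d\vartheta^2\big)\tag{2.10}$$

is positive definite with $G_{ui}\,d\varphi^i=\Theta$. Consequently, **every background (2.2), (2.4) solves the one action specified by (2.3) and (2.10)**.

The functions $K$, $f$ and $V$ are analytic on $\mathcal N$, and $G$ is analytic for $m>0$. At $m=0$, $G$ and its $u$-derivatives are continuous, which is all that (2.7) requires.

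Appendix A shows that near the boundary the action takes a standard form. It describes one scalar of dimension 3, whose source is the same in all states, and two scalars of dimension 2, whose sources vanish. The coordinates $r$ and $\vartheta$ are the modulus and angle of the two dimension-2 condensates.

### 2.4 Deconfinement transition

The temperature and entropy density are

$$T=T_0(m)\,Z_h^{-1/4},\qquad T_0=\frac m\pi Y_h^{3/4},\qquad s=4\pi Y_h^{-3/4}Z_h^{1/4}=\frac{4m}{T}.\tag{2.11}$$

The renormalized on-shell action, computed in Appendix B, gives the free energy density

$$\mathcal F(m,b)=\mathcal F_0(m)+2b-(m_0+b)\ln(M+b)+m_0\ln M+\text{const}.\tag{2.12}$$

From (2.11), $s\,dT=(4-3n)\,dm-m\,d\ln Z_h$. Differentiating (2.12) then gives the exact first law,

$$d\mathcal F=-s\,dT-\mathfrak M\,dB,\qquad\mathfrak M=\frac B4\big[\ln(M+b)-1\big].\tag{2.13}$$

The entropy increases with $b$. It also increases with $m$, from $0$ to $\infty$, since

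$$4\,\frac{\partial\ln s}{\partial\ln m}=3n-\frac{mb}{M(M+b)}>0.$$

At fixed $s$, therefore, $m$ and $T=4m/s$ strictly decrease with $b$. So does $E(s,b)=\int_0^sT\,ds$.

By (2.13), the free energy of a black hole relative to thermal AdS is $E-Ts$. The black holes at a given temperature $T$ are the stationary points of $s\mapsto E(s,b)-Ts$. The Hawking temperature diverges both as $s\to0$, where $T_0\simeq z_h/2\pi$, and as $s\to\infty$. Hence this function has a negative minimum precisely when $T$ exceeds

$$T_{crit}(B)=\min_{s>0}\frac{E(s,b)}{s},\tag{2.14}$$

and the minimum in (2.14) is attained at finite $s>0$. The transition is thus of first order. Since $E$ strictly decreases with $b$, **$T_{crit}(B)$ is strictly decreasing for all $B>0$**.

Sect. 3 needs one further fact. We have $p(0)=0$ and $p(\infty)=\infty$, and $dp/dx=1-(1+2x)e^{-x}$ changes sign once, from negative to positive. So $\mathcal F_0(m)$ rises from zero to a single maximum and then falls, crossing zero at a unique $m_{HP}$. This is the Hawking-Page point at $B=0$.

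Now take $m_1>m_{HP}$. Since $\partial_m\mathcal F\le\partial_m\mathcal F_0$, we have $\mathcal F(m_1,b)<\mathcal F(m,b)$ for all $0\le m<m_1$. For $m\ge m_1$, both factors of $T$ in (2.11) are nondecreasing in $m$, and $T_0$ strictly increases. Therefore *every black hole with $m>m_{HP}$ is the dominant member of the family at its own temperature, for every $B$*.

### 2.5 String tensions

As in [10], the string frame metric is $e^{\sqrt{2/3}\,\Phi}ds^2$, where $\Phi$ is now a fixed function on $\mathcal N$. In thermal AdS, a static string has energy $\int\sqrt{U^2dy^2+k^2dz^2}$ in units of the fundamental tension. For the two orientations,

$$U_\perp=e^{\sqrt{2/3}\,\Phi}\,Y^{-1/2},\qquad U_\parallel=Z^{-1/2}U_\perp,\qquad k=Z^{-1/4}U_\perp.$$

We use the standard criterion [15]: if $U$ attains a positive minimum, the potential is asymptotically linear with tension $\sigma_s=\min U$.

At $B=0$ both functions equal $U_0$, with

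$$\partial_z\ln U_0=\sqrt{8+\tfrac{16}9z^2}-\frac2z-\frac{4z}3.$$

So $U_0$ has a unique minimum at $z_*^2=3/2$ and diverges at both ends.

For $B>0$ we have $U_\perp>U_0$ because $K>K_0$, while $Z$ is bounded by (2.6). Both $U_\perp$ and $U_\parallel$ therefore attain positive minima. Moreover $\int^\infty k\,dz$ diverges, so disconnected strings never compete and the potential does not flatten. Appendix C shows that $U_\parallel(z_*)<U_0(z_*)$. Altogether,

$$0<\sigma_s^\parallel(B)<\sigma_s(0)<\sigma_s^\perp(B)\qquad\text{for all }B>0.\tag{2.15}$$

The same Appendix shows that $\sigma_s^\perp$ stays bounded as $B\to\infty$, whereas $\sigma_s^\parallel=O(1/B)$. This agrees qualitatively with the strong-field lattice results [2].

## 3. Chiral phase transition

### 3.1 The chiral action

We add a bifundamental probe field $X$, dual to the quark bilinear, with action

$$S_{chiral}=-\frac{N_c}{16\pi^2}\int d^5x\sqrt{-\det g}\;\text{Tr}\Big[|DX|^2+\frac{Y^2}{u^2}\Big(-\nu(u)|X|^2+\frac\lambda2|X|^4\Big)\Big],\qquad\lambda=\frac{\lambda_0}{Z},\tag{3.1}$$

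where $\lambda_0>0$. All couplings are fixed functions on $\mathcal N$. The function $\nu$ may be any smooth, bounded, nondecreasing function with $\nu=3+O(\sqrt u)$ at small $u$ and $\nu(\infty)>4$. The boundary mass is then $m_5^2=-3$.

The quartic term follows [16]. The idea that a running mass triggers condensation in the infrared is taken from [17].

For degenerate flavours $X$ is proportional to the identity and neutral, and it obeys

$$16u^2(gX')'+\nu X-\lambda X^3=0.\tag{3.2}$$

In the chiral limit $X\simeq\sigma z^3$ at the boundary, and the condensate is a state-independent multiple of $\sigma$. In the infrared we require $X$ to be bounded, which for $m>0$ is horizon regularity.

The linear part of (3.2) does not contain $b$. Appendix D uses this to show that there is a number $m_\chi\in(0,\infty)$, depending only on $\nu$, with the following properties.

1. For $m\ge m_\chi$, the only solution is $X=0$.
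2. For $0\le m<m_\chi$, there is exactly one positive solution. It has $\sigma>0$ and lower free energy than $X=0$.
3. As $m\uparrow m_\chi$, $\sigma\to0$.
4. At fixed $m<m_\chi$, lowering $\lambda$ everywhere strictly raises $\sigma$.

Any value of $m_\chi$ can be realized. If $\nu=3+9m_\chi u$ for $u\le1/m_\chi$, then $X=u^{3/4}$ is a positive, regular solution of the linearized equation at $m=m_\chi$, and this identifies the threshold. We take $m_\chi>m_{HP}$, so that chiral restoration occurs above deconfinement, as in [10].

### 3.2 Magnetic catalysis in the confined phase

In thermal AdS $m=0$, so chiral symmetry is spontaneously broken for every $B$. By (2.5), $\lambda$ strictly decreases with $B$. Property 4 then shows that **the vacuum condensate strictly increases with $B$**.

Dividing $\lambda$ by a constant multiplies $X$ by the square root of that constant. Together with (2.6) and property 4, this gives

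$$\tilde\sigma\sqrt b<\sigma(B)<\sigma(0)\sqrt{1+b/m_0}\qquad(B>0),\tag{3.3}$$

where $\tilde\sigma>0$ is the coefficient obtained for $\lambda=\lambda_0/w$. At large field the condensate therefore lies between two linear functions of $B$.

### 3.3 Inverse magnetic catalysis in the deconfined phase

By Sect. 2.4, the dominant background has $m\ge m_\chi$ exactly when $T\ge T(m_\chi,b)$. Properties 1–3 then give a continuous chiral transition at that temperature. From (2.6) and (2.11),

$$\boxed{\;T_{chiral}(B)=T_{chiral}(0)\Big(1+\frac{B^2}{B_\chi^2}\Big)^{-1/4},\qquad B_\chi^2=8(m_\chi+m_0).\;}\tag{3.4}$$

This holds for all $B$, with $T_{chiral}(B)>T_{crit}(B)$ throughout.

The mechanism is simple. The symmetry is restored at a fixed value of $Ts=4m_\chi$. The magnetic field raises the entropy, so this value is reached at a lower temperature. The vacuum catalysis of Sect. 3.2 depends on our choice of $\lambda$, whereas (3.4) is independent of $\lambda$ and depends on $\nu$ only through $m_\chi$.

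As a rough check of the shape of (3.4), take $155$ MeV at $B=0$ and fix $B_\chi$ from the lattice value $98(3)$ MeV at $eB=4\ \text{GeV}^2$. The formula then gives about $68$ MeV at $9\ \text{GeV}^2$, where the lattice finds $63(5)$ MeV [3]. This comparison is only indicative, since those data use physical quark masses and the nature of the transition differs.

## 4. Outlook

We have obtained linear confinement, anisotropic string tensions, vacuum catalysis and inverse catalysis of both transitions from one action, analytically and at every field strength.

The model remains bottom-up. Its couplings were designed to make the family solvable, and they are specified only on the region $\mathcal N$ swept out by the solutions. We have compared free energies within this family, and have neither excluded other saddle points nor studied dynamical stability.

The condensate is treated in the probe approximation, unlike in [5]. Back reaction cannot move the zero mode at (3.4), since $X$ vanishes there, but it could change the order of the transition. Including it, along with a quark mass and a chemical potential, is the natural next step.

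## Appendix A: Independence of the sources from temperature and magnetic field

Error terms in this Appendix are uniform for bounded $m$ and $b$. From (2.4),

$$\gamma'=\frac b2\big[1-\ln((M+b)u)\big]+O(u\ln^2u),\qquad\gamma''=-\frac b{2u}+O(\ln^2u).\tag{A.1}$$

Also $12Y^2\alpha''=-e^{2z^2/3}(12+10z^2+4z^4)$. Substitution in (2.3) gives $f=1+O(z^2)$ and

$$K\,du^2=\Big[12+\Big(\frac83+4b\Big)z^2+O(z^4)\Big]dz^2,\qquad V=-12-18z^2-\Big(\frac{40}3+2b\Big)z^4+O(z^6).\tag{A.2}$$

Write $\Theta=K\,du+\theta$. Using $m\,d\eta_h=-3n\,dm-m\,d\ln Z_h$ and $u\eta'\to3$ in (2.8), we find

$$4\theta=b\,d\ln(M+b)+3(n-1)\,dm+m\,d\ln Z_h+O(z^2)=dQ+O(z^2).\tag{A.3}$$

The function (2.4) was chosen to make this limit an exact differential.

Now introduce the fields

$$\phi=\sqrt{12}\,(z+cz^3),\qquad\vec\chi=z^2r\,(\cos\vartheta,\sin\vartheta),\qquad c=\frac1{18}\Big(\frac23+b-r^2\Big).\tag{A.4}$$

These are coordinates on $\mathcal N$. Indeed, the direction of $\vec\chi$ fixes $b$, $\phi$ increases with $z$ at fixed $\vec\chi$, and $r$ then fixes $m$. Their flat metric is

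$$d\phi^2+d\vec\chi^{\,2}=\big[12+(72c+4r^2)z^2\big]dz^2+2z^3dz\,d(12c+r^2)+z^4(dr^2+r^2d\vartheta^2)+\dots$$

The omitted terms are of order six, counting both $z$ and $dz$ as order one. By construction,

$$72c+4r^2=\frac83+4b,\qquad12c+r^2=Q+\frac79.$$

Comparing with (2.10), (A.2) and (A.3), we obtain, up to terms of order six,

$$G=d\phi^2+d\vec\chi^{\,2},\qquad V=-12-\frac32\phi^2-\frac1{12}\phi^4-2\vec\chi^{\,2}.\tag{A.5}$$

So $\phi$ has dimension 3, and its source is $\sqrt{12}$ in every state. The fields $\vec\chi$ have dimension 2. A source for them would multiply $z^2\ln z$, and no such term occurs in (A.4). The coordinate $z$ agrees with the Fefferman-Graham coordinate up to a factor $1+O(z^2)$, which does not affect these identifications.

## Appendix B: the free energy

The $y_1y_1$ Einstein equation sets the Lagrangian in (2.1) equal to $2R^{y_1}{}_{y_1}=\frac12\Box(\alpha+\gamma)$. The Euclidean bulk action per unit four-volume is therefore $2g(\alpha'+\gamma')$, evaluated at the cut-off. The infrared end contributes nothing, for $m>0$ or $m=0$. The Gibbons-Hawking term adds $-4m-8g\alpha'$.

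The induced volume element is $\sqrt g/Y$. The local counterterms for (A.5), with no source for $\vec\chi$, are

$$\frac{\sqrt g}{Y}\Big[6+\frac12\phi^2+\vec\chi^{\,2}+\frac14\ln z\;F_{\mu\nu}F^{\mu\nu}\Big].$$

Up to terms vanishing as $z\to0$, the contributions are

$$\begin{aligned}-6g\alpha'-4m&=-\frac6{z^4}+\frac2{z^2}+1+2m,\\ 2g\gamma'+4b\ln z&=b-b\ln(M+b),\\ \frac{\sqrt g}Y\Big[6+\frac12\phi^2+\vec\chi^{\,2}\Big]&=\frac6{z^4}-\frac2{z^2}-\frac83-3m+12c+r^2.\end{aligned}$$

Their sum is $Q-m+b-b\ln(M+b)-\frac89$, which is (2.12).

## Appendix C: the parallel string tension

Take $m=0$ and $b>0$, and let a star denote evaluation at $z_*^2=3/2$. From (2.5),

$$K-K_0=K_1+K_2,\qquad K_1=\frac{b\,w'^2}{4w(1+bw)^2Z},\qquad K_2=\frac{m_0\gamma'}{1+m_0u}.$$

Let $\varrho=K_0^{-1/2}=4z^3e^{z^2}(12+\frac83z^2)^{-1/2}$. Jensen's inequality gives $u\ge z^4e^{2z^2/3}$. For $z\le z_*$ it follows that

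$$\varrho\le e^{3/4}u^{3/4},\qquad\varrho\le(3e/2)^{3/2}<9.$$

Also $u_*=2+e^{3/2}>6$, so $w_*>5$.

With $\Phi_0$ the zero-field dilaton, $(\Phi-\Phi_0)_*\le D_1+D_2$, where

$$D_1=\int_0^{u_*}\big(\sqrt{K_0+K_1}-\sqrt{K_0}\big)du,\qquad D_2=\frac12\int_0^{u_*}\varrho K_2\,du\le0.09\,\gamma_*.$$

Put $x=bw_*$. Using $Z\ge1+bw$ and $w'u^{3/4}/w\le w^{-1/4}$, we get two bounds:

$$D_1\le\int_0^{u_*}\sqrt{K_1}\,du\le\int_0^\infty\frac{d\xi}{2\sqrt\xi\,(1+\xi)^{3/2}}=1,$$

$$D_1\le\frac12\int_0^{u_*}\varrho K_1\,du\le\frac{e^{3/4}}8\int_0^{w_*}\frac{b\,dw}{w^{1/4}(1+bw)^{7/4}}=\frac{e^{3/4}}6\Big(\frac{1+x}{w_*}\Big)^{1/4}\frac x{1+x}.$$

Use the first when $1+x\ge e^2$. Otherwise use the second, with $x/(1+x)\le\ln(1+x)$. In both cases $D_1\le\frac12\ln(1+x)\le\frac12\gamma_*$. Hence

$$\ln\frac{U_\parallel(z_*)}{U_0(z_*)}\le\Big(0.59\sqrt{\tfrac23}-\tfrac12\Big)\gamma_*<0.$$

Finally, concavity of $Z$ gives $\gamma'\le1/u$, so $D_2\le\frac12m_0e^{3/4}\int_0^{u_*}u^{-1/4}du$. Thus $U_\perp(z_*)$ is bounded uniformly in $B$, and $U_\parallel(z_*)=O(b^{-1/2})$.

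## Appendix D: the shooting argument

Set $\rho=-\ln(1-mu)/m$, with $\rho=u$ for $m=0$. Then (3.2) becomes

$$X_{\rho\rho}+P(\nu X-\lambda X^3)=0,\qquad P=\frac{g}{16u^2}=\frac{m^2}{64\sinh^2(m\rho/2)},\qquad0<\rho<\infty.\tag{D.1}$$

At fixed $\rho$, both $P$ and $u$ decrease with $m$, so $P\nu$ strictly decreases with $m$.

Near $\rho=0$ we have $P\nu=\frac3{16\rho^2}(1+O(\sqrt\rho))$, with exponents $1/4$ and $3/4$. Picard iteration gives a unique solution $X_\sigma\simeq\sigma\rho^{3/4}$, depending continuously on $\sigma$ and $m$. Let $\psi_m\simeq\rho^{3/4}$ solve the linearized equation. The arguments below also cover $\lambda=\lambda_0/w$, for which $\lambda X^2=O(\sqrt\rho)$ near zero.

**The threshold.** Consider the set of $m\ge0$ for which $\psi_m$ has a positive zero.

- It is relatively open, since zeros are simple.
- It is closed under lowering $m$, by Sturm comparison.
- It contains $m=0$, where $\rho^2P\nu\to\nu(\infty)/16>1/4$ and the solution oscillates.
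- It excludes large $m$. There $\nu\le4$ outside the horizon, so $P\nu\le1/(4\rho^2)$ and $\psi_m/\sqrt\rho$ is nondecreasing.

The set is therefore an interval $[0,m_\chi)$ with $0<m_\chi<\infty$.

If $\psi_{m_1}$ is positive and bounded, then $m_1=m_\chi$. Indeed, for $m<m_1$ the Wronskian $\psi_{m_1}^2(\psi_m/\psi_{m_1})_\rho$ is negative and decreasing while $\psi_m>0$, which forces a zero. This justifies the example in Sect. 3.1.

**Comparison.** Let $X_1,X_2$ be solutions with $\sigma_1\ge\sigma_2>0$ and $\lambda_1\ge\lambda_2\ge0$, where $\lambda_1>0$. Assume that $\sigma_1>\sigma_2$, or that $\lambda_1>\lambda_2$ everywhere. While $X_2>0$, the ratio $\kappa=X_1/X_2$ obeys

$$(X_2^2\kappa_\rho)_\rho=PX_2^4\,\kappa\,(\lambda_1\kappa^2-\lambda_2),\qquad X_2^2\kappa_\rho\big|_{\rho=0}=0.\tag{D.2}$$

Iterating from $\kappa=\sigma_1/\sigma_2$ shows that $\kappa>1$, and that $X_2^2\kappa_\rho$ is positive and increasing.

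Suppose $X_2$ is positive and bounded on the half-line. Then $\kappa$ diverges, at finite or infinite $\rho$. But $X_2$ cannot tend to zero: by (D.1) it would eventually be concave and positive, hence nondecreasing. So $X_1$ is unbounded. This proves uniqueness of the positive bounded solution, and property 4.

For $m\ge m_\chi$, take $X_2=\sigma\psi_m$ and $\lambda_2=0$. Whether or not $\psi_m$ is bounded, every $X_\sigma$ with $\sigma>0$ is then positive and unbounded. With the symmetry $X\to-X$, this proves property 1.

**Existence.** Let $m<m_\chi$ and $\bar X^2=\sup(\nu/\lambda)<\infty$. Let $S_-$ be the set of $\sigma>0$ for which $X_\sigma$ has a zero. Let $S_+$ be the set for which $X_\sigma$ exceeds $\bar X$ before any zero.

Both sets are open. They are disjoint, because a solution that rises through $\bar X$ remains convex and increasing. Small $\sigma$ lie in $S_-$, since $X_\sigma/\sigma\to\psi_m$. Large $\sigma$ lie in $S_+$, since $X_\sigma\ge\sigma\psi_m$ up to the first zero of $\psi_m$.

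By connectedness, some $\sigma$ lies in neither set. Its solution $X_+$ satisfies $0<X_+\le\bar X$. For $m>0$, integrating (D.1) from infinity gives $\partial_\rho X_+=O(g)$, so $X_+'$ is finite at the horizon.

**Free energy.** Up to a positive constant, the probe free energy is

$$\mathcal E[X]=\int_0^\infty\Big(X_\rho^2-P\nu X^2+\tfrac12P\lambda X^4\Big)d\rho.$$

Following the substitution of [18], write $X=\kappa X_+$ and integrate by parts. The boundary terms vanish, leaving

$$\mathcal E[X]-\mathcal E[X_+]=\int_0^\infty\Big(X_+^2\kappa_\rho^2+\tfrac12P\lambda X_+^4(\kappa^2-1)^2\Big)d\rho.$$

This is positive for $\kappa=0$, which completes property 2.

**Continuity.** At $m=m_\chi$, every $\sigma_0>0$ lies in $S_+$. It remains there for slightly smaller $m$, and comparison then gives $\sigma(m)<\sigma_0$. This is property 3.
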